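\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aalg}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\VV}{\mathcal V}

\title{Supercongruences force Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
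Let $\sum u_nt^n\in1+t\Zp[[t]]$ be annihilated by an irreducible Fuchsian
operator of order $d$ that has good reduction at $p$, is $p$-adically
solvable, and has maximally unipotent monodromy at the origin.  We prove
that the supercongruences
\[
 u_{mp^r}\equiv u_{mp^{r-1}}\pmod{p^{dr}}
\]
force the operator to have a Frobenius structure, and that a congruence of
this kind characterizes the operators that have one.  No geometric origin
is assumed.  Without the hypotheses of irreducibility and maximal
unipotence, we prove that the multipliers in Atkin--Swinnerton-Dyer
congruences and the unit roots in Dwork congruences are Weil numbers.
For Zagier's Ap\'ery-like recurrence it follows that, up to scaling, at most
$p^2$ parameter triples with good reduction satisfy a supercongruence at
$p$; for $p=2$ each of them is one of two sporadic triples.  The proofs
compare canonical semistable lattices in the successive Frobenius
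antecedents of the equation.
\end{abstract}

\section{Introduction}

The Ap\'ery numbers $1,5,73,1445,\ldots$ satisfy
$u_{mp^r}\equiv u_{mp^{r-1}}\pmod{p^{3r}}$ for $p\ge5$ \cite{Coster}, and all
fifteen known sporadic Ap\'ery-like sequences satisfy this congruence modulo
$p^{2r}$ for odd $p$ \cite{Straub}.  These sequences come from geometry, so
their differential equations carry Frobenius structures.  We show that the
congruences themselves force such a structure.

Fix a prime $p$ and put $\theta=t\,d/dt$.  For a Laurent series
$G=\sum g_nt^n$ with bounded coefficients, put $\|G\|=\sup|g_n|_p$ and
$\psi G=\sum g_{pn}t^n$.  We say that $G$ has \emph{depth} $\kappa$ if
$\|\psi^rG\|=O(p^{-\kappa r})$.  Thus the Ap\'ery congruence says that
$\psi F-F$ has depth $3$, where $F$ is the generating series.
An operator $L=\theta^d+a_1\theta^{d-1}+\dots+a_d$ is \emph{good at $p$} if
the following hold.
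\begin{enumerate}
\item[(G1)] The $a_i$ lie in $R=\Qp[t,1/(t\Delta)]$, where
$\Delta\in1+t\Zp[t]$ has unit leading coefficient and is squarefree
modulo $p$.
\item[(G2)] All singularities are regular, with exponents in
$\mathbb Q\cap\Zp$.
\item[(G3)] $L$ is solvable: its solutions at Dwork's generic point converge
in the open disc of radius one.
\end{enumerate}
The minimal operator of a holonomic integer sequence of exponential growth
satisfies (G1) and (G2) for almost all $p$ \cite{DGS}.  If $d\le2$ and $L$
has a nonzero solution in $\Zp[[t]]$, then (G3) follows from (G1) and (G2),
because that solution and the Wronskian give solvable factors of rank one.

Let $R^\dagger$ be the weak completion of $R$, and let $\mathbf A$ be the
companion matrix of $L$.  A \emph{Frobenius structure of period $h$} is a
matrix $H\in\mathrm{GL}_d(R^\dagger)$ with
\begin{equation}\label{eq:frob}
 \theta H=\mathbf A(t)H-p^hH\mathbf A(t^{p^h}).
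\end{equation}
Condition (G3) is necessary for one to exist.

\begin{theorem}\label{thm:main}
Let $L$ be irreducible over $\Qp(t)$, of order $d$ and good at $p$, and let
its local monodromy at $0$ be a single unipotent Jordan block.  Let
$F=\sum u_nt^n\in\Zp[[t]]$ satisfy $LF=0$ and $u_0\ne0$.  If
\[
 u_{mp^r}\equiv u_{mp^{r-1}}\pmod{p^{dr}}\qquad(m,r\ge1),
\]
then $L$ has a Frobenius structure of period one.  More precisely, for each
$h\ge1$ the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ has a Frobenius structure of period $h$.
\item[(ii)] For some $\kappa>d-1$ and some $P\in R[\theta]$, the series
$\psi^hF-PF$ has depth $\kappa$.
\item[(iii)] For every $\kappa$ there is $P\in R[\theta]$ such that
$\psi^hF-PF$ has depth $\kappa$.
\end{enumerate}
\end{theorem}

Congruences of any positive depth already constrain their multipliers.  A
\emph{Weil number} is an algebraic number whose complex conjugates all have
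absolute value $p^{i/2}$, for one integer $i$.

\begin{theorem}\label{thm:weil}
Let $F\in\Zp[[t]]$ be annihilated by an operator that is good at $p$, let
$G\in R^\dagger[\theta]F$, and let $\kappa>0$.  Suppose that $Q(\psi)G$ has
depth $\kappa$ for some monic $Q\in\Qp[T]$, and take $Q$ of least degree.
Then every root $\gamma$ of $Q$ with $v_p(\gamma)<\kappa$ is a Weil number.
\end{theorem}

The hypothesis is the general Atkin--Swinnerton-Dyer congruence.  Shifted
indices such as $(mp^r-1)/2$ are covered by passing to $tF(t^2)$; Zheng's
two-step supercongruence \cite{Zheng}, the starting point of this paper,
involves $T^2-p^2$ and $\kappa=2$.  Corollary~\ref{cor:dwork} applies the
theorem to Dwork's unit roots.

Our last result concerns the recurrence
\begin{equation}\label{eq:zagier}
 (n+1)^2u_{n+1}=(An^2+An+\lambda)u_n-Bn^2u_{n-1},\qquad u_0=1.
\end{equation}
Zagier \cite{Zagier} conjectured a complete list of its integral solutions,
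six of which are sporadic.  Replacing $u_n$ by $c^nu_n$ rescales
$(A,B,\lambda)$ to $(cA,c^2B,c\lambda)$.  Call a triple in $\Zp^3$
\emph{$p$-supercongruent} if $B(A^2-4B)$ is a unit,
$F=\sum u_nt^n\in\Zp[[t]]$, and $\psi F-F$ has some depth $\kappa>1$.  The
six sporadic triples have this property at each odd prime not dividing
$B(A^2-4B)$ \cite{Straub}.

\begin{theorem}\label{thm:zagier}
For every prime $p$ there are at most $p^2$ $p$-supercongruent triples up
to rescaling by $\Zp^\times$.  Every $2$-supercongruent triple is a rescaling
of Ap\'ery's triple $(11,-1,3)$ or of the sporadic triple $(9,27,3)$.
\end{theorem}

Thus Zagier's conjecture holds for odd $AB$ among sequences satisfying a
$2$-adic supercongruence.  We do not prove the conjecture from integrality
alone, and we do not claim that the bound $d-1$ is optimal.

Earlier work runs from Frobenius structures to congruences
\cite{StienstraBeukers,BeukersVlasenko,VargasMontoya}.  Frobenius structures
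are expected at almost all primes for every $G$-operator.  They are known for
operators of geometric origin \cite{Andre} and for rigid ones
\cite{EsnaultGroechenig,VargasMontoya}.  For a general solvable equation one
has Christol's chain of antecedents \cite{Christol}, which need not be
periodic; see \cite{Beukers} for the associated accessory parameter problem.
The closest rigidity statement known to us is Tsuzuki's minimal slope theorem
\cite{Tsuzuki}, which assumes Frobenius structures from the outset.

The proof follows the chain of antecedents.  In each of them we take the
largest semistable lattice on which the given solution is integral.  A degree
calculation on the special fibre shows that one Frobenius step loses at most
$\delta$ powers of $p$, where $\delta$ is the rank minus the length.  These
lattices form a compact family, so decay of coefficients implies decay of
sections.  Decay that is too fast then contradicts the monodromy at the
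origin.  Schematically,
\[
 \text{gap lemma}\Longrightarrow\text{decay of sections}\Longrightarrow
 \begin{cases}
  \text{periodicity (Theorems \ref{thm:main} and \ref{thm:zagier})},\\
  \text{a periodic limit (Theorem \ref{thm:weil})}.
 \end{cases}
\]
The choice of lattice adapts ideas of Langton and Ribet, and the gap lemma
is an integral analogue of the slope bound in \cite{DrinfeldKedlaya}.
Theorems~\ref{thm:weil} and~\ref{thm:zagier} also use Abe's Langlands
correspondence \cite{Abe}.  The deformation argument in
Section~\ref{sec:zagier} comes from Mochizuki's theory of indigenous bundles
\cite{Mochizuki}.

\section{Logarithmic connections and their antecedents}\label{sec:setup}

Let $L$ be good at $p$, and let $e$ be a common denominator of its exponents,
with $p\nmid e$.  After multiplying $\Delta$ by a further factor we may
assume $e\mid\deg\Delta$.  This does not affect \eqref{eq:frob}: on an added
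residue disc both systems have analytic fundamental matrices by (G3), so
$H$ extends across it.

Let $X/\Zp$ be the smooth projective curve $y^e=t\Delta(t)$.  It is totally
ramified over $0$, $\infty$ and the roots of $\Delta$.  Let $D$ be the
reduced preimage of these points, $U=X\setminus D$, and $o$ the point over
$0$.  At $o$ we use the parameter $w=y+\cdots$ with $w^e=t$.  We have rings
\[
 \Aalg=\bigoplus_{j=0}^{e-1}y^jR^\dagger\subset E\subset
 \EE=\Zp((w))^\wedge[1/p],
\]
where $\Aalg$ consists of the overconvergent functions on $U$ and $E$ is the
completion of the function field for the Gauss norm.  The Frobenius lift
$\sigma(w)=w^p$ and its left inverse $\psi(\sum g_nw^n)=\sum g_{pn}w^n$ act
on all three.  They satisfy $\theta\sigma=p\sigma\theta$ and
$\psi\theta=p\theta\psi$.

Let $\CC$ be the category of vector bundles $N$ on $X_{\Qp}$ with a solvable
connection that is logarithmic along $D$ with nilpotent residues.  Write
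$N^\dagger$ for the $\Aalg$-module of overconvergent sections.  By
\cite[Thm.~6.4.5]{KedlayaSS} and GAGA, $N\mapsto N^\dagger$ identifies $\CC$
with the category of overconvergent isocrystals on $U_{\Fp}$ having unipotent
local monodromy.  In particular, \emph{every $\theta$-stable submodule of
$N^\dagger$ comes from a subobject of $N$}.  The pullback of
$R[\theta]/R[\theta]L$ has a canonical extension to an object $M$ of $\CC$.

A \emph{lattice} in $N$ is an extension $\Lambda$ of $N$ to a vector bundle
with logarithmic connection on $X$.  Reflexive sheaves on $X$ are locally
free, so lattices correspond to $\theta$-stable $\OO_E$-lattices in
$N\otimes E$, compatibly with inclusions.  We use one letter for both.
Lattices exist because solvability makes the powers of $\theta$ bounded.
Let $z$ be a local coordinate such that $dz/z$ generates
$\Omega^1_X(\log D)$, and put $\theta_z=z\,d/dz$.  On every lattice of rank
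$n$, the Dwork--Robba bound \cite[Ch.~IV]{DGS} gives
\begin{equation}\label{eq:DR}
 \left\|\binom{\theta_z}{k}\right\|\le k^{n-1}\qquad(k\ge1).
\end{equation}

The Frobenius pullback $\Phi^*$ is defined by pulling back along local lifts
$\sigma_z(z)=z^p$.  The pullback along another lift $\sigma'$ is identified
with this one by the Taylor series
\begin{equation}\label{eq:taylor}
 \sigma'^*x\longmapsto\sum_{k\ge0}
 \left(\frac{\sigma'(z)}{z^p}-1\right)^k\sigma_z^*\binom{\theta_z}{k}x .
\end{equation}
On a lattice the terms with $k\ge1$ are divisible by $p$ and tend to zero.
Hence $\Phi^*$ takes lattices to lattices, and modulo $p$ it is the usual
Frobenius pullback with its canonical connection.

The functor $\Phi^*$ is an equivalence of $\CC$.  Indeed, it is an equivalence
on all overconvergent isocrystals \cite{Lazda}.  On an annulus, a unipotent
module with residue $\mathsf N$ is the pullback of one with residue
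$\mathsf N/p$, and solvable antecedents are unique
\cite[Ch.~10]{KedlayaBook}.  Write $N_r$ for the $r$-th antecedent of $N$, so
that $N_0=N$ and $\Phi^*N_{r+1}=N_r$.  From
$N^\dagger=\Aalg\otimes_\sigma N_1^\dagger$ we obtain maps
\[
 \sigma:N_1^\dagger\to N^\dagger,\quad x\mapsto1\otimes x,\qquad
 \psi:N^\dagger\to N_1^\dagger,\quad f\otimes x\mapsto\psi(f)x,
\]
and likewise over $E$ and $\EE$.

For $\rho\le1$ close to $1$, let $V_\rho$ be the complement of the open discs
$|z|<\rho$ around $D$, and let $\|x\|_{\Lambda,\rho}$ be the supremum norm on
$V_\rho$ defined by $\Lambda$.  Laurent expansion along $D$ shows that its
logarithm is convex in $\log\rho$.  The Gauss norm is
$\|x\|_\Lambda=\|x\|_{\Lambda,1}$.

\begin{lemma}[Transfer estimate]\label{lem:transfer}
There are $\rho_0<1$ and constants $C_n$ such that, for every lattice
$\Lambda_1\subset N_1$ of rank $n$ and every $\rho\in[\rho_0,1)$,
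\[
 \|\psi x\|_{\Lambda_1,\rho^p}\le C_n\|x\|_{\Phi^*\Lambda_1,\rho}.
\]
\end{lemma}
\begin{proof}
Choose $\rho_0$ so that $|\sigma(z)/z^p-1|\le p^{-1/2}$ on the annuli
$\rho_0\le|z|<1$, and so that $\sigma:V_\rho\to V_{\rho^p}$ is finite
\'etale of degree $p$ for $\rho\ge\rho_0$.  By \eqref{eq:DR}, the isomorphism
\eqref{eq:taylor} between $\sigma^*\Lambda_1$ and $\Phi^*\Lambda_1$, and its
inverse, have norm at most $\max(1,\sup_kk^{n-1}p^{-k/2})$ on $V_\rho$.  Finally,
$p\psi$ is the trace of $\sigma$, which has norm at most one.
\end{proof}

A \emph{realization} of $N$ is a horizontal $E$-linear map
$\iota:N\otimes E\to\EE$.  It is \emph{faithful} if it is injective on
$N^\dagger$.  Every realization factors through a faithful realization of a
quotient of $N$.  A bounded solution $F$ of $L$ gives the realization
$1\mapsto F$ of $M$.

If $x\in N_1\otimes E$, then $\theta^k\sigma x=p^k\sigma\theta^kx\to0$, so
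$\iota(\sigma x)$ is a series in $w^p$.  Thus
$\iota_1=\sigma^{-1}\iota\sigma$ is a realization of $N_1$, faithful if
$\iota$ is.  Iterating gives realizations $\iota_r$ of $N_r$ with
\begin{equation}\label{eq:commute}
 \iota_r\psi^r=\psi^r\iota .
\end{equation}

\section{Semistable lattices and the gap lemma}\label{sec:lattices}

A bar denotes reduction modulo $p$.  Objects of $\CC$ have degree zero
because their residues are nilpotent, so $\deg\bar\Lambda=0$ for every
lattice.  Call $\Lambda$ \emph{semistable} if every horizontal subbundle of
$\bar\Lambda$ has degree at most zero.  All subobjects of $N$ have degree
zero.  Hence $N$ has a semistable lattice, by Langton's theorem for modules
with connection \cite{Langer}.

\begin{lemma}\label{lem:basic}
Let $\Lambda\subset N$ be a semistable lattice of rank $n$.
\begin{enumerate}
\item[(a)] The sum of $\Lambda$ and another semistable lattice is semistable.
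\item[(b)] Let $\KK\subset\bar\Lambda$ be a horizontal subbundle of degree
zero, and let $\Lambda[\KK]$ be $p^{-1}$ times its preimage in $\Lambda$.
Then $\Lambda[\KK]$ is semistable.
\item[(c)] For a subobject $N'$, the lattice $\Lambda\cap N'$ is a subbundle
of $\Lambda$.  Both it and the quotient are semistable.
\item[(d)] There is $c$, depending only on $n$, such that $\Lambda(cD)$ is
globally generated.  For fixed $n$ and $k$, the connections $\Lambda/p^k$ lie
in finitely many isomorphism classes as $N$ and $\Lambda$ vary.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A horizontal quotient bundle of the reduction of $\Lambda+\Lambda'$
receives a generically surjective map from $\bar\Lambda\oplus\bar\Lambda'$.
Its degree is therefore nonnegative.

(b) The reduction of $\Lambda[\KK]$ is an extension of $\KK$ by
$\bar\Lambda/\KK$, and both are semistable of degree zero.

(c) The reduction of $\Lambda\cap N'$ injects into $\bar\Lambda$ and has
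degree zero.  Its saturation is horizontal, so it is already saturated.

(d) If consecutive Harder--Narasimhan slopes of the bundle $\bar\Lambda$
differed by more than $\deg\Omega^1(\log D)$, the corresponding subbundle
would be horizontal of positive degree.  So these bundles form a bounded
family, which is finite over $\Fp$.  Choose $c$ so that all $\bar\Lambda(cD)$
are globally generated with vanishing $H^1$.  Lifts from $p^k$ to $p^{k+1}$,
and connections on them, are controlled by finite cohomology groups.
\end{proof}

\begin{lemma}[The maximal lattice]\label{lem:maximal}
Let $\iota$ be a faithful realization of $N$.  There is a largest semistable
lattice $\Lambda(N,\iota)$ that $\iota$ maps into $\OO_\EE$.  On its
reduction, $\bar\iota$ kills no nonzero horizontal subbundle of degree zero.
\end{lemma}
\begin{proof}
The sections $x\in H^0(N(cD))$ with $\|\iota x\|\le1$ form a finitely
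generated $\Zp$-module, because $\iota$ is faithful.  By
Lemma~\ref{lem:basic}(d), its $\OO_E$-span contains every lattice in question.
Part (a) now gives a largest one, say $\Lambda$.  If $\bar\iota$ killed such a
subbundle $\KK$, then $\Lambda[\KK]$ would be larger.
\end{proof}

\begin{lemma}[Gap lemma]\label{lem:gap}
Let $\Lambda\subset N$ and $\Lambda_1\subset N_1$ be semistable, and put
$\Gamma=\Phi^*\Lambda_1$.  Choose an $\OO_E$-basis $(e_i)$ of $\Gamma$ such
that $(p^{a_i}e_i)$ is a basis of $\Lambda$.  Let $a$ be an integer different
from every $a_i$.  Let $\RR\subset\bar\Gamma$ be the subbundle generically
spanned by the $e_i$ with $a_i<a$, and let $\SSS\subset\bar\Lambda$ be the
subbundle generically spanned by the $p^{a_i}e_i$ with $a_i>a$.  Then $\SSS$
is horizontal of degree zero, and $\RR$ is the Frobenius pullback of a
horizontal subbundle $\RR_1\subset\bar\Lambda_1$ of degree zero.
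\end{lemma}
\begin{proof}
Generically, $\SSS$ is the image of $\Lambda\cap p^a\Gamma$.  Since $a$ is
omitted, $\RR$ is the image both of $\Gamma\cap p^{1-a}\Lambda$ and of
$\Gamma\cap p^{-a}\Lambda$.  So $\SSS$ and $\RR$ are horizontal, and by Cartier
descent $\RR$ is the pullback of a subbundle $\RR_1\subset\bar\Lambda_1$.

We have $\Gamma=\bigoplus_{j=0}^{p-1}t^j\sigma(\Lambda_1)$ and
\[
 \binom\theta p\,t^j\sigma(x)=t^j\sigma\left(\binom{j+p\theta}{p}x\right),
 \qquad \binom{j+pT}{p}\in T+p\Zp[T].
\]
Thus $\binom\theta p$ preserves $\Gamma$, and modulo $p$ it induces the
connection of $\bar\Lambda_1$.  It also maps $\Lambda$ into $p^{-1}\Lambda$,
hence $\Gamma\cap p^{1-a}\Lambda$ into $\Gamma\cap p^{-a}\Lambda$.  It
therefore preserves $\RR$, which means that $\RR_1$ is horizontal.
Semistability gives $\deg\RR=p\deg\RR_1\le0$ and $\deg\SSS\le0$.

Let $k$ be the rank of $\RR$, and put $s=\sum_{a_i<a}a_i$.  Multiplication by
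$p^{-s}$ is a morphism of vector bundles
$\bigwedge^k\Lambda\to\bigwedge^k\Gamma$ on $X$.  Every other choice of $k$ of
the $a_i$ has sum greater than $s$.  The reduction of this morphism thus
induces a nonzero map $\det(\bar\Lambda/\SSS)\to\det\RR$.  Hence
$-\deg\SSS\le\deg\RR$, and both degrees vanish.
\end{proof}

Put $\delta(N)=\operatorname{rank}N-\operatorname{length}N$, the length being
taken in $\CC$.

\begin{proposition}[One Frobenius step]\label{prop:step}
Let $\iota$ be a faithful realization of $N$, of rank $n$.  Put
$\Lambda=\Lambda(N,\iota)$ and $\Lambda_1=\Lambda(N_1,\iota_1)$.  Then
\[
 p^{\delta(N)}\Phi^*\Lambda_1\subseteq\Lambda\subseteq p^{1-n}\Phi^*\Lambda_1.
\]
\end{proposition}
\begin{proof}
We first prove the following for \emph{any} semistable $\Lambda_1\subset N_1$,
with $\Gamma=\Phi^*\Lambda_1$: there is a semistable lattice $\Xi$ such that
\begin{equation}\label{eq:sandwich}
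 p^{\delta(N)}\Gamma\subseteq\Xi\subseteq\Gamma.
\end{equation}
Suppose that $N$ is simple.  Let $\Xi$ be the largest semistable lattice in
$\Gamma$, and apply Lemma~\ref{lem:gap} to it.  If some $a_i\ge n$, then an
integer $a\in[0,n-1]$ is omitted and $\SSS\ne0$.  But then
$\Xi\subsetneq\Xi[\SSS]\subseteq\Gamma$, a contradiction.

Otherwise choose a proper nonzero subobject $N'$, with quotient $N''$.
Lemma~\ref{lem:basic}(c) gives an exact sequence
$0\to\Gamma'\to\Gamma\to\Gamma''\to0$ of pullbacks of semistable lattices.
By induction we have $\Xi'\subseteq\Gamma'$ and $\Xi''\subseteq\Gamma''$ as in
\eqref{eq:sandwich}.  Pull the sequence back along $\Xi''\to\Gamma''$, and push
it out along $\Gamma'\to p^{-\delta(N')}\Xi'$.  The resulting lattice is an
extension of semistable lattices, so it is semistable.  It lies between
$p^{\delta(N'')}\Gamma$ and $p^{-\delta(N')}\Gamma$.  Since $\delta$ is additive,
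\eqref{eq:sandwich} follows.

Now take $\Lambda_1=\Lambda(N_1,\iota_1)$.  Then $\iota$ is integral on
$\Gamma$, so $\Xi\subseteq\Lambda$.  This is the first inclusion.  For the
second, apply Lemma~\ref{lem:gap} to $\Lambda$.  If some $a_i\le-n$, then an
integer $a\in[1-n,0]$ is omitted and $\RR\ne0$.  The $e_i$ spanning $\RR$ lie
in $p\Lambda$.  Hence $\bar\iota_1$ kills $\RR_1$, contrary to
Lemma~\ref{lem:maximal}.
\end{proof}

\section{From small coefficients to small sections}\label{sec:compact}

A faithful realization usually has a large kernel on $N\otimes E$, so
$\|\iota x\|$ does not control $\|x\|_\Lambda$.  It does so for sections that
overconverge uniformly.

\begin{lemma}[Limits]\label{lem:limit}
Let $K/\Qp$ be finite and $\rho<1$.  Let $\Lambda^{j}$ be semistable lattices
of a fixed rank, and let $x^{j}$ be sections of $\Lambda^{j}\otimes K$ on
$V_\rho$ with $\|x^{j}\|_{\Lambda^j}\le1$ and $\|x^{j}\|_{\Lambda^j,\rho}\le C$.
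After passing to a subsequence, there are an object $N^\infty\in\CC$, a
semistable lattice $\Lambda^\infty\subset N^\infty$, a section
$x^\infty\in(N^\infty)^\dagger\otimes K$, and horizontal isomorphisms
$\Lambda^\infty/p^j\simeq\Lambda^{j}/p^j$ taking $x^\infty$ to $x^{j}$.
\end{lemma}
\begin{proof}
Along $D$, the coefficient of $z^{-i}$ in $x^{j}$ has norm at most $C\rho^i$.
So the poles of $x^{j}$ modulo $p^k$ have order $O(k)$, uniformly in $j$.  By
Lemma~\ref{lem:basic}(d), the pairs $(\Lambda^{j},x^{j})$ modulo $p^k$ lie in
finitely many isomorphism classes.  A diagonal argument gives a compatible
system, whose bundle is algebraic by Grothendieck's existence theorem.
Nilpotence of the residues and the bound \eqref{eq:DR} pass to the limit, so
$N^\infty\in\CC$.  The bound on the poles makes $x^\infty$ overconvergent.
\end{proof}

\begin{lemma}\label{lem:uniform}
Given $n$, $C$ and $\rho<1$, there is $c>0$ with the following property.
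If $\iota$ is a faithful realization of an object $N$ of rank $n$, if
$\Lambda=\Lambda(N,\iota)$, and if $\|x\|_{\Lambda,\rho}\le C\|x\|_\Lambda$, then
$\|\iota x\|\ge c\|x\|_\Lambda$.
\end{lemma}
\begin{proof}
Otherwise there are such data $(\Lambda^{j},\iota^{j},x^{j})$ with
$\|x^{j}\|_{\Lambda^j}=1$ and $\iota^{j}x^{j}\to0$.  Apply
Lemma~\ref{lem:limit}.  For $x\in(N^\infty)^\dagger$, the isomorphisms define
$\iota^{j}x$ up to an error tending to zero.  The sections with
$\iota^{j}x\to0$ form a $\theta$-stable $\Aalg$-submodule containing
$x^\infty\ne0$.  It comes from a nonzero subobject $N'$.  By
Lemma~\ref{lem:basic}(c), $\Lambda^\infty\cap N'$ reduces to a nonzero
horizontal subbundle of $\bar\Lambda^\infty=\bar\Lambda^{j}$ of degree zero.
For large $j$ it is killed by $\bar\iota^{j}$, as one checks on finitely many
generators over $U$.  This contradicts Lemma~\ref{lem:maximal}.
\end{proof}

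\begin{proposition}[Decay of sections]\label{prop:decay}
Let $\iota$ be a faithful realization of $N$, and put
$\Lambda_r=\Lambda(N_r,\iota_r)$.  If $x\in N^\dagger$ and $\iota x$ has depth
$\kappa$, then
\[
 \|\psi^rx\|_{\Lambda_r,\rho}=O(p^{-\kappa r})\qquad\text{for some }\rho<1.
\]
\end{proposition}
\begin{proof}
Choose $\rho\ge\rho_0$ such that $x$ is defined on $V_\rho$.  Put
$x_r=\psi^rx$, $b_r=\|x_r\|_{\Lambda_r,\rho}$ and $g_r=\|x_r\|_{\Lambda_r}$.
Lemma~\ref{lem:transfer} and the second inclusion of
Proposition~\ref{prop:step} give
$\|x_{r+1}\|_{\Lambda_{r+1},\rho^p}\le Cb_r$, with $C$ independent of $r$.
By monotonicity and convexity,
\[
 b_{r+1}\le Cb_r,\qquad b_{r+1}\le(Cb_r)^{1/p}g_{r+1}^{1-1/p}.
\]
Choose $\varepsilon>0$ with $C^{1/p}\varepsilon^{1-1/p}\le p^{-\kappa}$.  If
$g_{r+1}\le\varepsilon b_r$, then $b_{r+1}\le p^{-\kappa}b_r$.  Otherwise
$b_{r+1}\le(C/\varepsilon)g_{r+1}$.  In that case Lemma~\ref{lem:uniform} and
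\eqref{eq:commute} give $b_{r+1}\le C'\|\psi^{r+1}\iota x\|$.  In both cases
$p^{\kappa(r+1)}b_{r+1}\le\max(p^{\kappa r}b_r,C'')$, with $C''$ independent
of $r$.
\end{proof}

\section{Rigidity and proof of the main theorem}\label{sec:main}

In this section $L$ is as in Theorem~\ref{thm:main}, and $F\in\Zp[[t]]$ is a
nonzero solution.  The pullback of an irreducible connection to a finite
cover is semisimple.  Since the residue of $M$ at $o$ is a single Jordan
block, $M$ is simple, and so is every $M_r$.

The map $\sigma$ is a logarithmic Frobenius lift on $\Zp[[w]]$.  Putting
$\mathcal B=\Zp[[w]][1/p]$, we therefore have
\begin{equation}\label{eq:local}
 M\otimes\mathcal B=(\sigma^r)^*(M_r\otimes\mathcal B).
\end{equation}

\begin{lemma}\label{lem:descent}
$L$ has a Frobenius structure of period $h$ if and only if $M\simeq M_h$.
Every Frobenius structure is meromorphic at $0$.
\end{lemma}
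\begin{proof}
We have $M\simeq M_h$ exactly when $M\simeq(\Phi^*)^hM$.  Such isomorphisms
correspond to solutions $H\in\mathrm{GL}_d(\Aalg)$ of \eqref{eq:frob}, and by
\eqref{eq:local} these are meromorphic at $o$.  Both systems in
\eqref{eq:frob} have fundamental matrices over $\Qp((t))[\log t]$.  Hence only
powers of $t=w^e$ occur in $H$, so $H$ has entries in the summand $R^\dagger$
of $\Aalg$.  The same holds for $H^{-1}$.
\end{proof}

The next statement also covers longer and shifted congruences, since it does
not assume $u_0\ne0$.

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $J$ be a finite set of positive integers such that the $M_j$, for
$j\in J\cup\{0\}$, are pairwise nonisomorphic.  Let $P_j\in R[\theta]$, and
write $P_0F=\sum g_nt^n$.  If $P_0F+\sum_{j\in J}\psi^j(P_jF)$ has depth
$\kappa$, then for each $m\ge0$,
\[
 |g_{mp^r}|_p=O\bigl(p^{r(|J|(d-1)-\kappa)}\bigr)\qquad(r\to\infty).
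\]
\end{proposition}
\begin{proof}
Put $N=M\oplus\bigoplus_{j\in J}M_j$, so that
$\delta=\delta(N)=(|J|+1)(d-1)$.  Realize $N$ by the sum $\iota$ of the
realizations of the summands obtained from $F$.  Every subobject of $N$ is a
partial sum, so $\iota$ is faithful.  The given series is $\iota x$ for a
section $x\in N^\dagger$ whose $M$-component $x'$ is the class of $P_0$.

Put $\vartheta=w\,d/dw$, $k=em$, and
\[
 \Pi=\vartheta^{d-1}\,w^{-k}\prod_{i=0}^{k-1}(\vartheta-i)^d .
\]
This operator preserves each $\Lambda_r\otimes\OO_\EE$.  By
Proposition~\ref{prop:step}, $\sigma^r\Lambda_r\subseteq p^{-r\delta}\Lambda_0$.
Proposition~\ref{prop:decay} and projection onto $M$ therefore give
\begin{equation}\label{eq:upper}
 \|\sigma^r\Pi\psi^rx'\|=O(p^{r(\delta-\kappa)}),
\end{equation}
for the norm of a fixed lattice in $M$.

We compute this section at $o$.  Formally,
$M\otimes\Qp[[w]]=V\otimes\Qp[[w]]$, where $V=\ker\vartheta^d$ and $\vartheta$
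acts on $V$ by a single nilpotent Jordan block $\mathsf N$.  The solution $F$
defines a nonzero horizontal map from $M\otimes\Qp((w))$ to $\Qp((w))$.  It
restricts to a functional $\ell:V\to\Qp$ with kernel
$\mathsf NV=\ker\mathsf N^{d-1}$.  Write $x'=\sum_{n\gg-\infty}w^nv_n$ with
$v_n\in V$.  Then $g_n=\ell(v_{en})$.

By \eqref{eq:local}, $\sigma^r$ identifies the corresponding space for $M_r$
with $V$.  Hence, for large $r$,
\[
 \sigma^r\psi^rx'=\sum_{n\ge0}w^{np^r}v_{np^r}\in M\otimes\mathcal B.
\]
Moreover,
\[
 \sigma^r\Pi=(p^{-r}\vartheta)^{d-1}w^{-kp^r}
 \prod_{i=0}^{k-1}(p^{-r}\vartheta-i)^d\,\sigma^r .
\]
The product kills the terms with $n<k$, because $\mathsf N^d=0$.  So
$\sigma^r\Pi\psi^rx'$ lies in $M\otimes\mathcal B$, and its value at $o$ is
\[
 (k!)^dp^{-r(d-1)}\mathsf N^{d-1}v_{kp^r}.
\]
The norm of this vector is a fixed positive multiple of
$p^{r(d-1)}|g_{mp^r}|_p$.  It is at most the Gauss norm \eqref{eq:upper}, which
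proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii).  A series of positive depth has zero constant term, so $PF$ has
constant term $u_0$.  Suppose $M\not\simeq M_h$.
Proposition~\ref{prop:rigidity}, with $J=\{h\}$, $P_0=P$, $P_h=-1$ and $m=0$,
gives $|u_0|_p=O(p^{r(d-1-\kappa)})$.  This is impossible, so
Lemma~\ref{lem:descent} gives (i).

Assume (i); here we keep the original $\Delta$.  Put
$\mathbf y=(F,\theta F,\ldots,\theta^{d-1}F)^{\mathsf T}$.  The vector
$H\mathbf y(t^{p^h})$ is a nonzero solution in $\Qp((t))^d$.  Such solutions
form a line, so we may scale $H$ to get $\mathbf y=H\mathbf y(t^{p^h})$.  Then
$\psi^h\mathbf y=\psi^h(H)\mathbf y$, so $\psi^hF\in R^\dagger[\theta]F$.
Under (G1)--(G3), algebraic and overconvergent de Rham cohomology agree
\cite{BaldassarriChiarellotto}.  In particular,
\[
 R^\dagger[\theta]F=R[\theta]F+\theta\bigl(R^\dagger[\theta]F\bigr).
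\]
Iterating gives $\psi^hF=PF+\theta^kG$ with $G$ bounded and $k$ arbitrary.
Since $\theta^kG$ has depth $k$, this is (iii).  Clearly (iii) implies (ii).
The first assertion is the case $h=1$, $P=1$, $\kappa=d$.
\end{proof}

\section{The limit isocrystal and its spectrum}\label{sec:weil}

We use the following results on overconvergent $F$-isocrystals with
coefficients in $\overline{\mathbb Q}_p$ on a curve over a finite field
\cite{Abe,KedlayaComp}.  An irreducible object has a constant twist $\VV$ whose
determinant has finite order.  Such a $\VV$ is algebraic and pure of weight
zero.  It has an irreducible $\ell$-adic companion, with the same Frobenius
polynomials at closed points, and the companion determines $\VV$.  If $\VV$
has unipotent local monodromy, so does its companion.

For two such objects $\VV$ and $\VV'$,
\begin{equation}\label{eq:weil}
 \text{the Frobenius eigenvalues on $H^0$ and $H^1$ of
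 $\VV^\vee\otimes\VV'$ are Weil numbers.}
\end{equation}
For $H^0$ this follows from purity.  For $H^1$ it then follows from the trace
formula, because the zeros and poles of the $L$-function of a pure $\ell$-adic
sheaf are Weil numbers \cite{Deligne}.

\begin{proof}[Proof of Theorem~\ref{thm:weil}]
Put $K=\Qp(\gamma)$, $Q=(T-\gamma)Q_1$ and $G_1=Q_1(\psi)G$.  The series $G_1$
does not have depth $\kappa$; otherwise a $\Qp$-linear projection $K\to\Qp$
fixing $1$ would contradict the minimality of $Q$.  Since $(\psi-\gamma)G_1$
has depth $\kappa>v_p(\gamma)$, the limit
\[
 f=\lim_{r\to\infty}\gamma^{-r}\psi^rG_1
\]
exists, $\psi f=\gamma f$, and $G_1-f$ has depth $\kappa$.  In particular
$f\ne0$.

We first show that $\MM=(\Aalg\otimes K)[\theta]f\subset\EE\otimes K$ is an
$F$-isocrystal.  Write $G_1=\iota x$ with $x\in N^\dagger\otimes K$, where $N$ is
the quotient of $\bigoplus_{j<\deg Q}M_j$ on which the summed realization is
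faithful.  The coordinates of $G_1$ in a $\Qp$-basis of $K$ have depth
$v_p(\gamma)$.  By Proposition~\ref{prop:decay}, the sections
$\gamma^{-r}\psi^rx$ are bounded on some $V_\rho$.  After multiplication by a
constant, Lemma~\ref{lem:limit} gives a limit
$x^\infty\in(N^\infty)^\dagger\otimes K$.  If $P\in(\Aalg\otimes K)[\theta]$
kills $x^\infty$, then $P(\gamma^{-r}\psi^rG_1)\to0$ along the subsequence, so
$Pf=0$.  Thus $\MM$ is a subquotient of $(N^\infty)^\dagger\otimes K$, and
comes from $\CC$.  By \eqref{eq:commute}, its antecedent is realized by
$\psi\MM$.  This module has the same rank as $\MM$ and contains $f$, so it
equals $\MM$.  Hence $\sigma$ induces $\sigma^*\MM\simeq\MM$.

Extend scalars to $\overline{\mathbb Q}_p$, and identify $H^1(\MM)$ with
$\MM/\theta\MM$ by means of $dt/t$.  Frobenius acts there by $p\sigma$, so
$\psi$ is $p$ times its inverse.  Each irreducible constituent of $\MM$ is the
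twist by a constant $\chi$ of an object with determinant of finite order.  By
\eqref{eq:weil}, there are no nonsplit extensions between two constituents
unless the ratio of their constants is a Weil number.  So $\MM$ is a direct
sum of $F$-isocrystals $\MM_\chi$, indexed by classes modulo Weil numbers.  The
eigenvalues of $\psi$ on $H^1(\MM_\chi)$ lie in the class of $\chi^{-1}$.

The constant term in $w$ is a $\psi$-invariant functional that kills
$\theta\MM$.  It does not vanish on any nonzero $\Aalg$-submodule: normalize an
element to have norm one, and multiply by a power of $y$ to make the leading
term of its reduction constant.  Hence $1$ is an eigenvalue of $\psi$ on
$H^1(\MM_\chi)$ whenever $\MM_\chi\ne0$.  It follows that all eigenvalues of
$\psi$ on $H^1(\MM)$ are Weil numbers.

Elements of $\theta^k\MM$ have depth $k$, so there is a largest $k$ with
$f\in\theta^k\MM$.  The surjection
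$\theta^k:H^1(\MM)\to\theta^k\MM/\theta^{k+1}\MM$ intertwines $p^k\psi$ with
$\psi$.  Therefore $\gamma/p^k$ is an eigenvalue of $\psi$ on $H^1(\MM)$.
\end{proof}

The following consequence applies to the unit roots used in
\cite{SamolStraten} to compute Euler factors of Calabi--Yau operators.  Write
$F_N=\sum_{n<N}u_nt^n$.

\begin{corollary}\label{cor:dwork}
Let $F\in1+t\Zp[[t]]$ be annihilated by an operator that is good at $p$, and
suppose that Dwork's congruences hold:
\[
 F(t)F_{mp^{r-1}}(t^p)\equiv F(t^p)F_{mp^r}(t)\pmod{p^r}\qquad(m,r\ge1).
\]
If $z^{p-1}=1$ and $F_p(z)$ is a unit, then
$\gamma=\lim_rF_{p^r}(z)/F_{p^{r-1}}(z)$ is a Weil number.
\end{corollary}
\begin{proof}
Eliminating $F$ gives the polynomial congruences
\[
 F_{mp^r}(t)F_{p^{r-1}}(t^p)\equiv F_{p^r}(t)F_{mp^{r-1}}(t^p)\pmod{p^r}.
\]
At $t=z$ they show that every $F_{p^r}(z)$ is a unit, that the limit exists, and
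that $F_{mp^r}(z)\equiv\gamma F_{mp^{r-1}}(z)\pmod{p^r}$.  Put
$G=\sum_NF_N(z)(t/z)^N=tF/(z-t)$.  After enlarging $\Delta$ if necessary,
$G\in R^\dagger F$.  The series $(\psi-\gamma)G$ has depth one and $G$ does
not, so Theorem~\ref{thm:weil} applies.
\end{proof}

\section{Zagier's recurrence}\label{sec:zagier}

Call $(A,B,\lambda)\in\Zp^3$ \emph{admissible} if $B(A^2-4B)$ is a unit and
the solution of \eqref{eq:zagier} is $p$-integral.  With $\Delta=1-At+Bt^2$, its
generating series is annihilated by
\[
 \theta\Delta\theta+t(Bt-\lambda).
\]
After division by $\Delta$ this operator is good at $p$, with $e=1$ and
$X=\mathbb P^1$.  The classes $e_1=1$ and $e_2=\Delta\theta$ satisfy
\[
 \nabla e_1=e_2\,\frac{dt}{t\Delta},\qquad \nabla e_2=(\lambda-Bt)e_1\,dt .
\]
Together with the frame $te_1,e_2/t$ at infinity, they define a lattice
$\Lambda=\OO(1)\oplus\OO(-1)$ in $M$ whose four residues are nonzero and
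nilpotent.  Let $\LL=\OO(1)$ be the subbundle containing $e_1$.  The connection
induces an isomorphism
\begin{equation}\label{eq:KS}
 T_X(-\log D)\xrightarrow{\ \sim\ }\mathcal Hom(\LL,\Lambda/\LL).
\end{equation}
On every geometric fibre, a horizontal line subbundle therefore maps
nontrivially to $\OO(-1)$ and has negative degree.  So $\bar\Lambda$ is stable,
$M$ is absolutely simple, and Theorem~\ref{thm:main} applies.

\begin{lemma}\label{lem:torelli}
Let two admissible triples have the same $(A,B)$ modulo $p$.  If their
overconvergent isocrystals are isomorphic, then the triples are rescalings of
each other.
\end{lemma}
\begin{proof}
Mark the data of the second triple with primes.  Regard $\Lambda$ and
$\Lambda'$ as logarithmic crystals on the common special fibre.  They are
lattices with stable reduction in the same object.  After scaling, one contains
the other with nonzero reduction map, and stability makes that map an
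isomorphism.  So the crystals are isomorphic.

The pairs $(X,D)$ and $(X,D')$ agree modulo $p$.  For $p=2$ we rescale so that
$A=A'=1$, which does not change the isocrystals.  Then
$4u_2=\lambda(\lambda+2)-B$ with $B$ odd forces $B\equiv3\pmod4$, and likewise
$B'\equiv3\pmod4$.  So the pairs agree modulo $4$.

Suppose we have an isomorphism of the pairs modulo $p^k$ lifting the identity,
with $k\ge2$ if $p=2$.  It identifies $\LL'$ with $\LL$, since
$H^0(\OO(-2))=0$.  Lift it locally modulo $p^{k+1}$.  The lifts differ by
$p^k\xi_{ij}$, for a cocycle $(\xi_{ij})$ of logarithmic vector fields
modulo $p$.  On each open set, the crystal gives a map
$p^ks_i:\LL'\to\Lambda/\LL$.  In the Taylor formula on overlaps, terms of order
$q\ge2$ carry the factor $p^{kq}/q!\equiv0\pmod{p^{k+1}}$.  So, up to sign,
$s_j-s_i$ is the image of $\xi_{ij}$ under \eqref{eq:KS}.  Hence $(\xi_{ij})$ is a
coboundary, and the isomorphism lifts.

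In the limit we obtain an automorphism of $\mathbb P^1$ that fixes $0$ and
$\infty$ and takes $D$ to $D'$.  After rescaling, therefore, $\Delta=\Delta'$.
The isomorphism $\Lambda\simeq\Lambda'$ preserves $\LL$, so it takes $e_1$ to a
constant multiple of $e_1'$.  This gives $\lambda=\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zagier}]
By Theorem~\ref{thm:main}, it suffices to count admissible triples with a
Frobenius structure of period one.  Fix $(A,B)$ modulo $p$.  Each such triple
gives, after a constant twist, an $\ell$-adic companion of rank two on
$U_{\Fp}$ with unipotent local monodromy.  The companion is geometrically
irreducible, because $M$ stays simple over every finite extension.  Its
monodromy is nontrivial at all four points, since otherwise its middle
extension would have positive Euler characteristic.  If two companions are
geometrically isomorphic, they differ by a constant twist.  The underlying
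isocrystals are then isomorphic, and Lemma~\ref{lem:torelli} applies.

On the complement of a reduced divisor of degree four in $\mathbb P^1_{\Fp}$,
Frobenius fixes exactly $p$ classes of irreducible geometric local systems of
rank two with nontrivial unipotent monodromy at each puncture
\cite[Sec.~7]{DeligneFlicker}.  So each reduction accounts for at most $p$
triples up to rescaling.  For odd $p$, the reductions form $p-2$ rescaling
classes with $A\ne0$ and two with $A=0$.  This gives the bound $p^2$.

For $p=2$ there is one reduction, hence at most two classes.  The triples
$(11,-1,3)$ and $(9,27,3)$ are admissible, and they have different values of
$B/A^2$.  They give the Picard--Fuchs equations
\cite{StienstraBeukers,Zagier} of
\[
 y^2+(1+t)xy+ty=x^3+tx^2,\qquad y^2+(1-3t)xy-t^3y=x^3 .
\]
The discriminants are $t^5(1-11t-t^2)$ and $-t^9(1-9t+27t^2)$.  Both families
are therefore smooth over $\mathbb Z_2[t,1/(t\Delta)]$, and both equations have
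Frobenius structures at $2$.  They exhaust the two classes.
\end{proof}

\begin{corollary}
Consider the integer triples with $|A|,|B|\le H$ and $B(A^2-4B)\ne0$ that are
$p$-supercongruent at every prime $p\ge5$ not dividing $B(A^2-4B)$.  They form
$O((\log H)^3)$ classes under rescaling by numbers $c$ with
$c^2\in\mathbb Q^\times$.
\end{corollary}
\begin{proof}
Each triple has such a prime of size $O(\log H)$.  Sum the bound $p^2$ over
these primes.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abe} T.~Abe, Langlands correspondence for isocrystals and the
existence of crystalline companions for curves, \emph{J. Amer. Math. Soc.}
\textbf{31} (2018).
\bibitem{Andre} Y.~Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.
\bibitem{BaldassarriChiarellotto} F.~Baldassarri and B.~Chiarellotto,
Algebraic versus rigid cohomology with logarithmic coefficients, in
\emph{Barsotti Symposium in Algebraic Geometry}, Academic Press, 1994.
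\bibitem{Beukers} F.~Beukers, On Dwork's accessory parameter problem,
\emph{Math. Z.} \textbf{241} (2002).
\bibitem{BeukersVlasenko} F.~Beukers and M.~Vlasenko, Dwork crystals III: from
excellent Frobenius lifts towards supercongruences, \emph{IMRN} (2023).
\bibitem{Christol} G.~Christol, Syst\`emes diff\'erentiels lin\'eaires
$p$-adiques, structure de Frobenius faible, \emph{Bull. Soc. Math. France}
\textbf{109} (1981).
\bibitem{Coster} M.~Coster, \emph{Supercongruences}, thesis, Leiden, 1988.
\bibitem{Deligne} P.~Deligne, La conjecture de Weil II,
\emph{Publ. Math. IH\'ES} \textbf{52} (1980).
\bibitem{DeligneFlicker} P.~Deligne and Y.~Flicker, Counting local systems with
principal unipotent local monodromy, \emph{Ann. of Math.} \textbf{178} (2013).
\bibitem{DrinfeldKedlaya} V.~Drinfeld and K.~Kedlaya, Slopes of indecomposable
$F$-isocrystals, \emph{Pure Appl. Math. Q.} \textbf{13} (2017).
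\bibitem{DGS} B.~Dwork, G.~Gerotto and F.~Sullivan, \emph{An introduction to
$G$-functions}, Princeton University Press, 1994.
\bibitem{EsnaultGroechenig} H.~Esnault and M.~Groechenig, Rigid connections and
$F$-isocrystals, \emph{Acta Math.} \textbf{225} (2020).
\bibitem{KedlayaSS} K.~Kedlaya, Semistable reduction for overconvergent
$F$-isocrystals I, \emph{Compos. Math.} \textbf{143} (2007).
\bibitem{KedlayaBook} K.~Kedlaya, \emph{$p$-adic differential equations},
Cambridge University Press, 2010.
\bibitem{KedlayaComp} K.~Kedlaya, \'Etale and crystalline companions I,
\emph{\'Epijournal G\'eom. Alg\'ebrique} \textbf{6} (2022).
\bibitem{Langer} A.~Langer, Semistable modules over Lie algebroids in positive
characteristic, \emph{Doc. Math.} \textbf{19} (2014).
\bibitem{Lazda} C.~Lazda, A note on effective descent for overconvergent
isocrystals, arXiv:1706.05300.
\bibitem{Mochizuki} S.~Mochizuki, A theory of ordinary $p$-adic curves,
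\emph{Publ. RIMS} \textbf{32} (1996).
\bibitem{SamolStraten} K.~Samol and D.~van Straten, Frobenius polynomials for
Calabi--Yau equations, arXiv:0802.3994.
\bibitem{StienstraBeukers} J.~Stienstra and F.~Beukers, On the Picard--Fuchs
equation and the formal Brauer group of certain elliptic $K3$-surfaces,
\emph{Math. Ann.} \textbf{271} (1985).
\bibitem{Straub} A.~Straub, Gessel--Lucas congruences for sporadic sequences,
arXiv:2301.12248.
\bibitem{Tsuzuki} N.~Tsuzuki, Minimal slope conjecture of $F$-isocrystals,
\emph{Invent. Math.} \textbf{231} (2023).
\bibitem{VargasMontoya} D.~Vargas-Montoya, Alg\'ebricit\'e modulo $p$, s\'eries
hyperg\'eom\'etriques et structures de Frobenius forte, arXiv:1911.09486.
\bibitem{Zagier} D.~Zagier, Integral solutions of Ap\'ery-like recurrence
equations, in \emph{Groups and symmetries}, Amer. Math. Soc., 2009.
\bibitem{Zheng} H.~Zheng, A two-step supercongruence for an Ap\'ery-like
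sequence, arXiv:2609.23355.
\end{thebibliography}

\end{document}
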